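# Hitting and return times in conservative ergodic dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,T,\mu)$ be conservative and ergodic, with $\mu$ finite or infinite, and let $\mu(Y)=1$. We give a necessary and sufficient condition for the Haydn–Lacroix–Vaienti relation between hitting and return times, in the form
$$\int_Y e^{-s\tau_U}d\mu=\frac{\int_U(1-e^{-s\tau_U})\,d\mu}{\int_Y(1-e^{-s\tau_Y})\,d\mu}+o(1),\qquad s\to0,$$
to hold uniformly in $U\subset Y$. Neither pointwise dual ergodicity nor regular variation is assumed. Under this condition the hitting and return time processes converge together, and every pair of limits allowed by the relation occurs. For invertible systems the condition is a weak law of large numbers for the returns to $Y$.

*Keywords:* hitting times, return times, infinite invariant measure, limit laws.

## 1. Introduction.

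The link between hitting and return times has become a standard tool in the study of rare events. For an ergodic probability preserving system, Haydn, Lacroix and Vaienti [HLV] showed that the two normalized distributions converge together, with limits related by $F(t)=\int_0^t(1-\tilde F(u))du$. This was extended to successive returns in [Z2] and to semi-flows in [M]. In infinite measure some restriction on the sets is unavoidable [RZ]. The positive results there, due to Rechberger and Zweimüller [RZ] and Bansard-Tresse [B1], confine the sets to a uniform set and assume regular variation (see Theorem 1).

This note determines the reference sets in which the relation holds, and all the limit laws that occur in them.

Let $(X,\mathcal B,\mu)$ be a non-atomic $\sigma$-finite measure space and $T$ a conservative ergodic measure preserving map, not necessarily invertible. All sets are measurable. For $\mu(U)>0$ the **hitting time** $\tau_U(x)=\inf\{k\ge1:T^kx\in U\}$ is finite a.e. The map $T_Ux=T^{\tau_U(x)}x$, restricted to $U$, preserves $\mu$ and is ergodic.

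Fix $Y$ of finite positive measure and scale $\mu$ so that $\mu(Y)=1$. On $Y$ write $S=T_Y$ and $\tau=\tau_Y$. Let $\hat S$ be the transfer operator of $S$, defined by $\int_Y v\,\hat Sg\,d\mu=\int_Y g\cdot v\circ S\,d\mu$. Put
$$\Phi(s)=\int_Y(1-e^{-s\tau})\,d\mu .$$
This is an increasing concave bijection of $(0,\infty)$ onto $(0,1)$. We normalize times by $\gamma(U)=\Phi^{-1}(\mu(U))$. When $Y=X$ we have $\gamma(U)\sim\mu(U)$, which is Kac's normalization.

Let $\Omega=[0,\infty]^{\{0,1,\dots\}}$, with points $r=(r_0,r_1,\dots)$ and shift $\theta$. For $U\subset Y$ with $0<\mu(U)<1$ put
$$R_U=\gamma(U)\,(\tau_U,\ \tau_U\circ T_U,\ \tau_U\circ T_U^2,\dots).$$
The **return law** $\rho_U$ is the law of $R_U$ under $\mu(\cdot\,|U)$. It is $\theta$-invariant. The **hitting law** $\eta_U$ is the law of $R_U$ under $\mu|_Y$. Convergence means weak convergence on $\Omega$ for return laws, and vague convergence on $\Omega'=\{r_0<\infty\}$ for hitting laws. Limits of hitting laws are thus sub-probabilities.

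A sequence $s_n\to0$ **has exponent** $\psi$ if $\Phi(\lambda s_n)/\Phi(s_n)\to\psi(\lambda)$ for all $\lambda>0$. These ratios are concave in $\lambda$ and lie between $\min(1,\lambda)$ and $\max(1,\lambda)$, so some subsequence always has an exponent. If $\Phi$ is regularly varying at $0$ with index $\alpha$, every sequence has exponent $\lambda^\alpha$. The relation we study is
$$\psi(\lambda)\int e^{-\lambda r_0}h(\theta r)\,d\eta=\int(1-e^{-\lambda r_0})\,h(\theta r)\,d\rho,\qquad\lambda>0,\ h\in C(\Omega).\tag{$\diamondsuit$}$$
For $h=1$ and $\psi(\lambda)=\lambda$ this is the Laplace transform of the formula in [HLV].

The set $Y$ is **uniform** if $a_n^{-1}\sum_{k<n}\hat T^ku\to1$ in $L^\infty(Y)$ for some constants $a_n$ and some probability density $u$, where $\hat T$ is the transfer operator of $T$. Up to a constant factor in the normalization, the known results read as follows.

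**Theorem 1.** *Let $U_n\subset Y$ and $\mu(U_n)\to0$.*

*(i) If $Y=X$, then $\rho_{U_n}$ converges if and only if $\eta_{U_n}$ does, and $(\diamondsuit)$ holds with $\psi(\lambda)=\lambda$ ([HLV] for the first coordinate, [Z2] for the process). Every pair allowed by this relation occurs for some sequence $(U_n)$ ([L], [KL], [Z2]).*

*(ii) If $\mu(X)=\infty$, $Y$ is uniform and $(a_n)$ is regularly varying with index $\alpha\in(0,1]$, the same equivalence holds with $\psi(\lambda)=\lambda^\alpha$ ([RZ] for the first coordinate, [B1] for the process).*

The paper [RZ] also treats $\alpha=0$, with a nonlinear normalization. Our result is the following.

**Main Theorem.** *Let $(X,T,\mu)$ be conservative and ergodic, and let $\mu(Y)=1$.*

**1.** *The following conditions are equivalent. We call $Y$ **admissible** when they hold.*

*(a) As $s\to0$, uniformly in $U\subset Y$,*
$$\int_Ye^{-s\tau_U}d\mu=\frac1{\Phi(s)}\int_U(1-e^{-s\tau_U})\,d\mu+o(1).$$

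*(b) Whenever $N_n\to\infty$ and $U_n,V_n\subset Y$ have equal measure, with $\tau_{U_n}>N_n$ on $U_n$ and $\tau_{V_n}>N_n$ on $V_n$, one has*
$$\int_Y\big(\varphi(\tau_{U_n}/N_n)-\varphi(\tau_{V_n}/N_n)\big)\,d\mu\to0$$
*for every continuous $\varphi$ on $[0,\infty)$ that vanishes on $[1,\infty)$.*

*(c) For every $t>0$, as $s\to0$,*
$$\sum_{0\le j<t/\Phi(s)}\big(\hat S(1-e^{-s\tau})\big)\circ S^j\longrightarrow t\quad\text{in measure on }Y.$$

**2.** *Let $Y$ be admissible, let $U_n\subset Y$, and suppose $\gamma(U_n)\to0$ has exponent $\psi$. Then $\rho_{U_n}$ converges if and only if $\eta_{U_n}$ converges. The limits satisfy $(\diamondsuit)$ and determine each other. The same holds for the laws of $r_0$ alone, with $h=1$. Any probability $\nu\ll\mu$ may replace $\mu|_Y$ without changing the limit. Conversely, if $\mu(U_n)\to0$ and both laws converge with $\eta\ne0$, then $\gamma(U_n)$ has an exponent.*

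**3.** *Let $Y$ be admissible and let $s_n\to0$ have exponent $\psi$. Suppose a $\theta$-invariant probability $\rho$ on $\Omega$ and a sub-probability $\eta$ on $\Omega'$ satisfy $(\diamondsuit)$. Then there are sets $U_n\subset Y$ with $\gamma(U_n)=s_n$, $\rho_{U_n}\to\rho$ and $\eta_{U_n}\to\eta$.*

Any formula that computes the hitting law on $[0,t)$ from $\mu(U)$ and the return law on $[0,t]$, as that of [HLV] does, implies (b). So where (c) fails, no formula of this kind exists. We leave open whether the bare equivalence of convergence, without this locality in time, already forces (c). Condition (c) is of the type used by Durrett and Resnick [DR] for sums of dependent variables.

Part 3 appears to be new in infinite measure even under the hypotheses of Theorem 1(ii). The closest result we know is in [B2], where the limit laws at certain exceptional points are realized in specially built Markov shifts.

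**Corollary 2.** *(i) $Y$ is admissible if $\mu(X)<\infty$, or if $Y$ is uniform (for any $(a_n)$), or if the densities $\hat S(1-e^{-s\tau})/\Phi(s)$, $0<s\le1$, are relatively compact in $L^1(Y)$.*

*(ii) If $T$ is invertible, $Y$ is admissible if and only if*
$$s\sum_{0\le j<t/\Phi(s)}\tau\circ S^j\to t\quad\text{in measure as }s\to0,\text{ for every }t>0.$$
*In that case every exponent is $\psi(\lambda)=\lambda$, so the formula of [HLV] holds unchanged.*

*(iii) Let $Y$ be admissible and $\Phi$ regularly varying with index $\alpha\in(0,1]$. A sub-probability distribution function $\tilde F$ on $[0,\infty)$ is a limit law of first return times in $Y$ if and only if*
$$F(t)=\frac1{\Gamma(\alpha)}\int_0^t(1-\tilde F(u))(t-u)^{\alpha-1}du$$
*is non-decreasing and at most $1$. These functions $F$ are exactly the limit laws of first hitting times.*

*(iv) In part 2, $\eta=\rho|_{\Omega'}$ if and only if the $r_j$ are independent under $\rho$, with Laplace transform $1/(1+\psi)$.*

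The compactness condition in (i) is modelled on that of Thaler and Zweimüller [TZ]. Section 2 gives examples, and the proofs follow in Section 3.

## 2. Towers over Bernoulli shifts.

Let $S$ be a one-sided or two-sided non-trivial Bernoulli shift on the alphabet $\{1,2,\dots\}$, with phase space $Y$. Put $\tau(x)=x_0$, and let $T$ be the tower over $S$ with height $\tau$.

In the one-sided case $\hat S(1-e^{-s\tau})$ is constant, so $Y$ is admissible for every law of $\tau$. Take $\mu(\tau=4^k)=2^{-k}$ for $k\ge1$. Then $s_n=4^{-n}$ has an exponent proportional to
$$\sum_{j\in\mathbb Z}2^{-j}(1-e^{-\lambda4^j}).$$
This is not a power of $\lambda$, so Theorem 1 does not apply. The Main Theorem describes all limit laws at these scales.

In the two-sided case $T$ is invertible. If $\mu(X)=\infty$ it has no uniform set, by [A, Theorem 2.4.2] applied to $T^{-1}$. Take $\mu(\tau>n)=1/(n+1)$. Then $\Phi(s)\sim s\log(1/s)$, and $(x_0+\dots+x_{N-1})/(N\log N)\to1$ in probability [F, VII.7]. By Corollary 2(ii), the theorem of [HLV] holds inside $Y$, with $\gamma(U)\sim\mu(U)/\log(1/\mu(U))$.

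Finally take the two-sided shift with $\mu(\tau>n)=(n+1)^{-1/3}$. Let $U_n=\{x_0>n\}$ and $V_n=\{x_{-1}>n\}$, so that $n\gamma(U_n)=n\gamma(V_n)$ has a positive limit. For both sets the successive return times are independent. Each is the sum of one symbol larger than $n$ and of a run of smaller symbols. Hence $\rho_{U_n}=\rho_{V_n}$.

However, $\tau_{V_n}>n$ on all of $Y$, whereas $\tau_{U_n}-x_0$ has mean
$$\frac{\int_{\{\tau\le n\}}\tau\,d\mu}{\mu(\tau>n)}\sim\frac n2 .$$
Markov's inequality gives $\liminf\mu(Y\cap\{\tau_{U_n}\le4n/5\})\ge1/3$. Alternating $U_n$ and $V_n$ along a subsequence, we obtain return laws that converge and hitting laws that do not.

## 3. Proof of the Main Theorem.

Unless stated otherwise, integrals are over $Y$ with respect to $\mu$. We write $\|\cdot\|$ for the norm of $L^1(Y)$ and for the total variation norm of a signed measure. Given $s>0$, put $z=e^{-s}$, $\Phi=\Phi(s)$ and
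$$Pg=\hat S(z^\tau g),\qquad w=w_s=\frac{\hat S(1-z^\tau)}{\Phi},\qquad G=\sum_{k\ge1}P^k1 .$$
Then $w$ is a probability density, $P1=1-\Phi w\le z$, the function $G$ is bounded, and $G-PG=P1$. For $U\subset Y$ let
$$L(U)=\int z^{\tau_U},\qquad C(U)=\int_U(1-z^{\tau_U}).$$

Given $h:U\to[-1,1]$, define $v$ on $Y$ by $v=h$ on $U$ and $v=z^{\tau_U}h\circ T_U$ elsewhere. Then $z^\tau v\circ S=z^{\tau_U}h\circ T_U$, so
$$v-z^\tau v\circ S=1_U\,(h-z^{\tau_U}h\circ T_U).\tag1$$
Integrating, and using the invariance of $\mu$ under $S$ and $T_U$, we get
$$\Phi\int wv=\int_U(1-z^{\tau_U})\,h\circ T_U.\tag{$\star$}$$
For $h=1$ we have $1_U\le v\le1$ and $\int v=L(U)+C(U)$. Hence
$$\Phi\int_Uw\le C(U)\le\Phi,\qquad\mu(U)\le L(U)+C(U).\tag2$$
Again for $h=1$, multiply (1) by $G$ and integrate. The left side becomes $\int(G-PG)v=\int z^\tau v\circ S$, so
$$L(U)=\int_UG\,(1-z^{\tau_U}).\tag{$\star\star$}$$
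This is the last-visit decomposition behind Aaronson's asymptotic renewal equation [A, §3.8]. By (1) and (2),
$$\|v\circ S-v\|\le\Phi+2\mu(U),\qquad\text{and}\qquad\|v\circ S-v\|\le2\Phi\ \text{ if }h=1.\tag3$$

The function $\lambda\mapsto\Phi(\lambda s)/\Phi(s)$ has a completely monotone derivative. By the composition criterion and the continuity theorem for Laplace transforms [F, XIII.4 and XIII.1], every exponent $\psi$ therefore has two properties:

- $1/\psi$ is the Laplace transform of a measure on $[0,\infty)$.
- For $\varepsilon>0$, $1/(1+\varepsilon\psi)$ is the Laplace transform of a probability $\omega_\varepsilon$ on $[0,\infty]$. Moreover $\omega_\varepsilon\to\delta_0$ as $\varepsilon\to0$.

The next lemma is a variant of the averaging argument of [Z1]. Put $A_Ju=J^{-1}\sum_{j<J}u\circ S^j$.

**Lemma 3.** *If $u$ is a probability density on $Y$ and $|v|\le1$, then*
$$\Big|\int uv-\int v\Big|\le3\|A_Ju-1\|+J\|v\circ S-v\|.$$

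*Proof.* Let $V=\max_{j<J}|v\circ S^j-v|$, so that $V\le2$ and $\int V\le J\|v\circ S-v\|$. The number $\int uv=J^{-1}\sum_{j<J}\int(uv)\circ S^j$ differs from $\int vA_Ju$ by at most $\int VA_Ju\le\int V+2\|A_Ju-1\|$. Also $|\int vA_Ju-\int v|\le\|A_Ju-1\|$. ∎

Let $\nu\ll\mu$ be a probability on $X$, and let $u$ be the density of its image under $T_Y$. With $v$ as in (1),
$$\int_Xz^{\tau_U}h\circ T_U\,d\nu=\int_Xz^{\tau_Y}v\circ T_Y\,d\nu=\int uv+o(1).$$
Lemma 3 with a large fixed $J$, together with the mean ergodic theorem, gives
$$\int_Xz^{\tau_U}h\circ T_U\,d\nu-\int z^{\tau_U}h\circ T_U\to0\tag4$$
whenever $s\to0$ and one of the bounds in (3) tends to $0$.

**(I) (c) implies (a).** Let $J=\lceil t/\Phi\rceil$. By (c), $A_Jw_s\to1$ in measure. These functions are probability densities, so the convergence holds in $L^1$. Apply Lemma 3, let $s\to0$, and then let $t\to0$. For every constant $K$ we obtain
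$$\sup\Big\{\Big|\int w_sv-\int v\Big|:\ |v|\le1,\ \|v\circ S-v\|\le K\Phi(s)\Big\}\to0.\tag5$$
Take $v$ as in (1) with $h=1$. By (3) and $(\star)$, $C(U)/\Phi=L(U)+C(U)+o(1)$ uniformly in $U$. Since $C(U)\le\Phi\to0$, this is (a).

**(II) (a) implies (b).** Put $s_n=1/N_n$. By (2), $\mu(U_n)\le\Phi(s_n)/(1-e^{-1})$. It suffices to prove (b) along subsequences, so we may assume the following:

- $(s_n)$ has an exponent $\psi$.
- The laws of $s_n\tau_{U_n}$ and $s_n\tau_{V_n}$ under $\mu|_Y$ converge on $[0,\infty]$ to $\xi$ and $\xi'$.
- The images of $\mu|_{U_n}/\Phi(s_n)$ and $\mu|_{V_n}/\Phi(s_n)$ under the same two maps converge to $\zeta$ and $\zeta'$.

The measures $\zeta,\zeta'$ have equal mass and are carried by $[1,\infty]$. Condition (a) at $s=\lambda s_n$ gives $\hat\xi-\hat\xi'=(\hat\zeta'-\hat\zeta)/\psi$, where hats denote Laplace transforms. So on $[0,\infty)$ the measure $\xi-\xi'$ is the convolution of $\zeta'-\zeta$ with a measure on $[0,\infty)$. It therefore vanishes on $[0,1)$, which proves (b).

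**(III) (b) implies (c).** Fix an integer $M\ge1$ and let $s\le1$. Call $U\subset Y$ *sparse* if $\tau_U>M/s$ on $U$. Subsets of sparse sets are sparse. By (2), sparse sets have measure at most $2\Phi$. We need the following.

**Lemma 4.** *For $U\subset Y$ and integrable $g\ge0$,*
$$\int_Ug\,(1-z^{\tau_U})\le(M+2)\sup\Big\{\int_Vg:\ V\subset U\text{ sparse}\Big\}.$$

*Proof.* Let $n=\lfloor M/s\rfloor$, $\ell=\lceil1/s\rceil$ and $N=n+\ell$, so that $sN\le M+2$. Choose $D\subset Y$ of small positive measure. For $0\le j<N$, let $i_j(x)\in\{0,\dots,N-1\}$ be the residue of $\tau_D(x)+j$ modulo $N$, and put
$$V_j=\{x\in U:\ \tau_D(x)>n,\ i_j(x)<\min(\tau_U(x),\ell)\}.$$
Suppose $x\in V_j$ and $T^kx\in U$ with $1\le k\le n$. Then $k>i_j(x)$ and $\tau_D(T^kx)=\tau_D(x)-k$. Hence $i_j(T^kx)=N+i_j(x)-k\ge\ell$, and $T^kx\notin V_j$. So $V_j$ is sparse.

Each point of $U\cap\{\tau_D>n\}$ lies in exactly $\min(\tau_U,\ell)$ of the sets $V_j$, and $1-z^{\tau_U}\le s\min(\tau_U,\ell)$. This proves the inequality with the left integral restricted to $\{\tau_D>n\}$. Now let $\mu(D)\to0$, using $\mu(\tau_D\le n)\le n\mu(D)$. ∎

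*Step 1: $\Phi G$ is close to $1$.* Apply (b) with time scale $M/s$ and $\varphi(t)=(e^{-Mt}-e^{-M})^+$. For small $s$, any two sparse sets of equal measure satisfy $|L(U)-L(V)|\le2e^{-M}$. By $(\star\star)$, a sparse set satisfies $L(U)\le\int_UG\le L(U)+2e^{-M}$. Thus
$$\Big|\int_UG-\int_VG\Big|\le4e^{-M}.\tag6$$

Let $\beta=\beta(s)$ be a median of $G$ for the probability $w\,d\mu$. By (2), both $C(\{G\ge\beta\})$ and $C(\{G\le\beta\})$ are at least $\Phi/2$. By Lemma 4 with $g=1$ and non-atomicity, each of these two sets contains sparse sets of every measure up to $\Phi/(3M+6)$. Comparing with them in (6), we find $|\int_U(G-\beta)|\le4e^{-M}$ for every sparse $U$ of measure at most $\Phi/(3M+6)$.

Cut an arbitrary sparse set $U$ into $6M+12$ such pieces, and cut each piece according to the sign of $G-\beta$. This gives $\int_U|G-\beta|\le48(M+2)e^{-M}$. Lemma 4 then yields
$$\limsup_{s\to0}\ \sup_{U\subset Y}\int_U|G-\beta|(1-z^{\tau_U})\le48(M+2)^2e^{-M}.$$
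The left side does not depend on $M$, so it is $0$. Taking $U=Y$ in $(\star\star)$ shows that $\beta\Phi\to1$. Hence $f=\Phi G$ satisfies
$$\sup_{U\subset Y}\int_U|f-1|(1-z^{\tau_U})=o(\Phi).$$

Fix $\varepsilon\in(0,1)$ and let $B=\{|f-1|>\varepsilon\}$. Taking $U=B$ gives $C(B)=o(\Phi)$, and then $(\star\star)$ gives $L(B)\to0$. By (2),
$$\mu(B)\to0,\qquad\int_Bw\to0.\tag7$$

*Step 2: truncation.* Let $Q=I-P$, so that $Q1=\Phi w$ and $Qf=\Phi P1=\Phi(1-\Phi w)$. For $y\in L^1$, the positivity of $P$ gives $Q(y^+)\le1_{\{y>0\}}Qy$. Also $\int Q(y^+)=\int(1-z^\tau)y^+\ge0$. Therefore
$$\|Q(y^+)\|\le2\int_{\{y>0\}}(Qy)^+ .$$
For $y_1=f-1-\varepsilon$ and $y_2=1-\varepsilon-f$ we have $Qy_1\le\Phi$ and $Qy_2\le\Phi w$. By (7), both $\|Q(y_1^+)\|$ and $\|Q(y_2^+)\|$ are $o(\Phi)$.

Put $g=f-1-y_1^++y_2^+$. Then $|g|\le\varepsilon$ and $\|Qg-\Phi(1-w)\|=o(\Phi)$. Since $\|Pg-\hat Sg\|\le\varepsilon\Phi$, we have for small $s$
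$$\|g-\hat Sg-\Phi(1-w)\|\le2\varepsilon\Phi,\qquad\|g-\hat Sg\|\le4\Phi.\tag8$$

*Step 3: orthogonality.* We use Gordin's decomposition [G]. The function $m=g-(\hat Sg)\circ S$ satisfies $\hat Sm=0$, so the functions $m\circ S^j$ are orthogonal. Moreover
$$\int m^2=\int(g-\hat Sg)(g+\hat Sg)\le8\varepsilon\Phi .$$
Summing $g-\hat Sg=m+(\hat Sg)\circ S-\hat Sg$ along the orbit and using (8), we get
$$\Big\|\sum_{j<J}\Phi\,(1-w)\circ S^j\Big\|\le2\varepsilon J\Phi+(8\varepsilon J\Phi)^{1/2}+2\varepsilon .$$
Take $J=\lceil t/\Phi\rceil$, let $s\to0$, and then let $\varepsilon\to0$. This proves (c) and completes part 1.

**(IV) Proof of part 2.** Put $s_n=\gamma(U_n)$, and fix $\lambda>0$ and $h\in C(\Omega)$ with $|h|\le1$. Form $v$ as in (1), with $s=\lambda s_n$ and the function $h\circ R_{U_n}$ on $U_n$. Since $\mu(U_n)=\Phi(s_n)=O(\Phi(\lambda s_n))$, the bound (3) allows us to use (5). Together with (1) and $(\star)$, this gives
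$$\frac{\Phi(\lambda s_n)}{\Phi(s_n)}\int e^{-\lambda r_0}h(\theta r)\,d\eta_{U_n}=\int(1-e^{-\lambda r_0})h(\theta r)\,d\rho_{U_n}+o(1).\tag9$$
So every joint limit point $(\eta,\rho)$ satisfies $(\diamondsuit)$.

The functions $e^{-\lambda r_0}h(\theta r)$ span a dense subspace of $C_0(\Omega')$, so $\rho$ determines $\eta$. Conversely, suppose that $\eta$ and the $d$-dimensional marginal of $\rho$ are known, and let $h$ depend on the first $d$ coordinates. By invariance $\int h\circ\theta\,d\rho$ is known, and $(\diamondsuit)$ gives $\int e^{-\lambda r_0}h(\theta r)\,d\rho$ for all $\lambda>0$. These numbers determine the $(d+1)$-dimensional marginal. By induction from $d=0$, $\eta$ determines $\rho$.

The equivalence of convergence now follows by compactness. The same argument with $h=1$ treats $r_0$ alone. The statement about $\nu$ is (4). Finally, (9) holds whether or not there is an exponent, and with $h=1$ it gives the last assertion.

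**(V) Proof of part 3.** We build the sets backwards in time by randomized stopping. The idea comes from Skorokhod embedding, where the positivity of $\eta$ in $(\diamondsuit)$ corresponds to Rost's condition [Ro]. No result of that theory is needed.

Fix $d\ge1$ and work on $\Omega_d=[0,\infty]^{d+1}$. Put the missing mass of $\eta$ at $(\infty,\infty,\dots)$, and keep the names $\eta,\rho$ for the marginals on $\Omega_d$. Let $p(y)=(0,y_0,\dots,y_{d-1})$. A *test function* is
$$\varphi(y)=e^{-\lambda y_0}h(y_1,\dots,y_d),\qquad\lambda\ge0,\quad h\text{ continuous},\quad|h|\le1.$$
We use the conventions $e^{-0\cdot\infty}=1$ and $\psi(0)=0$. Test functions span a dense subspace of $C(\Omega_d)$. Relation $(\diamondsuit)$ and the invariance of $\rho$ give
$$\psi(\lambda)\,\eta(\varphi)=\rho(\varphi\circ p-\varphi)\quad\text{for all test functions }\varphi.\tag{10}$$

*Step 1: smoothing.* Let $W_i$ convolve the $i$-th coordinate of a measure with $\omega_\varepsilon$, and put
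$$\rho_\varepsilon=W_0W_1\cdots W_d\,\rho,\qquad\eta_\varepsilon=W_1\cdots W_d\,\eta+\varepsilon\rho_\varepsilon .$$
Let $\varphi'$ be the test function obtained by averaging $h$ over translations distributed as $\omega_\varepsilon^{\otimes d}$, and let $k=1/(1+\varepsilon\psi(\lambda))$. Then $\rho_\varepsilon(\varphi)=k\rho(\varphi')$ and $\rho_\varepsilon(\varphi\circ p)=\rho(\varphi'\circ p)$. Hence
$$\psi(\lambda)\eta_\varepsilon(\varphi)=\rho(\varphi'\circ p-\varphi')+(1-k)\rho(\varphi')=\rho_\varepsilon(\varphi\circ p-\varphi).$$
Also $\rho_\varepsilon/(1+\varepsilon)\to\rho$ as $\varepsilon\to0$. In Steps 2–4 we replace $(\eta,\rho)$ by $(\eta_\varepsilon,\rho_\varepsilon)/(1+\varepsilon)$. Thus (10) holds, $\eta$ is a probability, and $\rho\le c\eta$ with $c=1/\varepsilon$.

*Step 2: the sets.* Fix $\delta>0$ and write $\Phi_n=\Phi(s_n)$. Choose:

- a continuous $\kappa:\Omega_d\to[0,c]$ with $\|\kappa\eta-\rho\|\le\delta^2$;
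- finitely supported probabilities $\pi_n\to\eta$;
- sets $D_n\subset Y$ with $0<\mu(D_n)=o(\Phi_n)$.

For large $n$ we define countably valued maps $Z,Z^-:Y\to\Omega_d$, related by
$$Z^-(x)=Z(Sx)+(s_n\tau(x),0,\dots,0).$$
We proceed by induction on $i(x)=\min\{j\ge0:S^jx\in D_n\}$. On $D_n$ put $Z=0$. If $Z$ is known on $\{i=j-1\}$, then $Z^-$ is known on $\{i=j\}$. Using non-atomicity, cut each set $\{i=j,\ Z^-=y\}$ into three parts:

1. a part of relative measure $\Phi_n\kappa(y)$, on which $Z=p(y)$;
2. a part of relative measure $\Phi_n\delta$, on which $Z$ is given the conditional law $\pi_n$;
3. the remainder, on which $Z=y$.

This defines $Z$, and hence $Z^-$, a.e. on $Y$. Let $U_n^1$ be the union of the first parts. Let $U_n$ be the union of $U_n^1$, the second parts and $D_n$. Then $\mu(U_n)=O(\Phi_n)$.

*Step 3: the law $\xi_n$ of $Z^-$.* For a test function $\varphi$, the construction gives
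$$\int\big(\varphi(Z)-\varphi(Z^-)\big)=\Phi_n\Big[\xi_n\big(\kappa\,(\varphi\circ p-\varphi)\big)+\delta\big(\pi_n(\varphi)-\xi_n(\varphi)\big)+o(1)\Big].$$
On the other hand, $v=\varphi(Z)$ satisfies $\varphi(Z^-)=e^{-\lambda s_n\tau}v\circ S$, and $v=\varphi(Z^-)$ off $U_n$. So the left side vanishes if $\lambda=0$. If $\lambda>0$, then $\|v\circ S-v\|=O(\Phi_n)$, and by (5) the left side equals
$$\Phi(\lambda s_n)\int w_{\lambda s_n}v=\Phi(\lambda s_n)\big(\xi_n(\varphi)+o(1)\big).$$
Every limit point $\xi$ of $(\xi_n)$ therefore satisfies
$$\psi(\lambda)\xi(\varphi)=\xi\big(\kappa\,(\varphi\circ p-\varphi)\big)+\delta\big(\eta(\varphi)-\xi(\varphi)\big).$$

Subtract (10) and put $\Delta=\xi-\eta$. We obtain $(c+\delta+\psi(\lambda))\Delta(\varphi)=\Lambda(\varphi)$, where
$$\Lambda=p_*(\kappa\Delta)+(c-\kappa)\Delta+p_*(\kappa\eta-\rho)-(\kappa\eta-\rho).$$
This says that $(c+\delta)\Delta$ is the measure $\Lambda$ with its coordinate $y_0$ convolved with the probability $\omega_{1/(c+\delta)}$. Hence
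$$(c+\delta)\|\Delta\|\le\|\Lambda\|\le c\|\Delta\|+2\delta^2 .$$
It follows that $\|\Delta\|\le2\delta$ and $\|\kappa\xi-\rho\|\le2c\delta+\delta^2$.

*Step 4: the return times.* Let $\sigma_n$ be the image of $\mu|_{U_n}/\Phi_n$ under the vector $s_n(\tau_{U_n}\circ T_{U_n}^j)_{0\le j\le d}$. By construction,
$$Z^-=Z\circ T_{U_n}+(s_n\tau_{U_n},0,\dots,0),\qquad\text{and}\qquad Z=p(Z^-)\text{ on }U_n^1 .$$
So the vector equals $Z^-(x)$ whenever $T_{U_n}^jx\in U_n^1$ for all $0\le j\le d+1$. By invariance, the remaining points of $U_n$ have measure at most $(d+2)(\delta+o(1))\Phi_n$.

The image of $\mu|_{U_n^1}/\Phi_n$ under $Z^-$ is $\kappa\xi_n+o(1)$ in total variation. Thus $\|\sigma_n-\kappa\xi_n\|\le2(d+2)\delta+o(1)$. By Step 3, every limit point of $(\sigma_n)$ lies within $2(d+2+c)\delta+\delta^2$ of $\rho$.

Now let $\delta\to0$, then $\varepsilon\to0$, then $d\to\infty$, and diagonalize. We get sets $U_n$ with $\mu(U_n)/\Phi_n\to1$ for which every finite-dimensional marginal converges to that of the original $\rho$. Add or remove a set of measure $o(\Phi_n)$ to make $\mu(U_n)=\Phi_n$. For each $d$ this alters the first $d$ return times only on a set of measure $o(\Phi_n)$. Hence $\gamma(U_n)=s_n$ and $\rho_{U_n}\to\rho$, and part 2 gives $\eta_{U_n}\to\eta$. ∎

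*Proof of Corollary 2.*

(i) The mean ergodic theorem holds uniformly on compact subsets of $L^1$, so relative compactness of $(w_s)$ gives (c). If $\mu(X)<\infty$, then $\tau$ is integrable by Kac's theorem and $w_s\to\hat S\tau/\int\tau$ in $L^1$. The same argument then applies.

Let $Y$ be uniform with density $u$. Integrating the telescoping identity
$$z^{\tau_U}=\sum_{k\ge1}z^k\big(1_U(1-z^{\tau_U})\big)\circ T^k$$
gives
$$\int_Xz^{\tau_U}u\,d\mu=\int_U(1-z^{\tau_U})\sum_{k\ge1}z^k\hat T^ku .$$
Since $a_n\to\infty$, Abel summation shows that the last sum is $(1+o(1))a(s)$ uniformly on $Y$, where $a(s)=(1-z)\sum_{n\ge0}z^na_{n+1}$. Taking $U=Y$ gives $a(s)\Phi(s)\to1$. Now (a) follows from (2) and (4).

(ii) Here $\hat Sg=g\circ S^{-1}$. So (c) says that $\sum_{j<t/\Phi}(1-e^{-s\tau\circ S^j})\to t$ in measure for all $t$. This sum and the one in the statement are both non-decreasing in $t$, and the limit is continuous. In either case, therefore, the largest term tends to $0$ in measure. Since $1-e^{-x}\sim x$ as $x\to0$, the two conditions are equivalent.

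If $(s_n)$ has exponent $\psi$, apply the weak law at $(s,t)=(\lambda s_n,1)$, and at $s=s_n$ with $t$ close to $1/\psi(\lambda)$. Comparing the sums gives $\psi(\lambda)=\lambda$.

(iii) The formula for $F$ is $(\diamondsuit)$ with $h=1$ and $\psi(\lambda)=\lambda^\alpha$, after inverting Laplace transforms. Necessity thus follows from part 2. For sufficiency, let $\zeta$ be the probability on $[0,\infty]$ with distribution function $\tilde F$. Apply part 3 to $\rho=\zeta\otimes\zeta\otimes\cdots$ and $\eta=dF\otimes\zeta\otimes\cdots$.

(iv) By $(\diamondsuit)$, $\eta=\rho|_{\Omega'}$ if and only if
$$(1+\psi(\lambda))\int e^{-\lambda r_0}h(\theta r)\,d\rho=\int h(\theta r)\,d\rho$$
for all $\lambda$ and $h$. This says that $r_0$ has law $\omega_1$ and is independent of $\theta r$. The invariance of $\rho$ gives the claim. ∎
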